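# The range of the gauge transformation approach for defocusing coupled and matrix nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which profiles can be approximated by gauge transforming a given solution of the defocusing coupled nonlinear Schrödinger (NLS) equations or of their rectangular matrix generalization. The seed need not be a plane wave. Every solution carries conserved reflection angles at each real value of the spectral parameter. If the angles of the seed are integrable, a profile is a locally uniform limit of its gauge transforms exactly when its angles are weakly majorized by those of the seed. An explicit transformation that never produces singularities suffices. We apply the result to plane wave seeds and to coupled Gross–Pitaevskii (GP) equations.

## I. INTRODUCTION

Dark solitons are density dips on a nonvanishing background. In the coupled NLS system of Manakov [1] they have been obtained by the bilinear method [2,3], inverse scattering [4] and Darboux transformations [5,6].

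Chau, Shaw and Yen [7] generated solutions by gauge transforming the eigenfunctions of the Lax pair. Vinayagam, Radha, Vyas and Porsezian [8] used a plane wave seed in this scheme to construct dark solitons of coupled NLS and GP equations, leaving breathers and rogue waves aside. Those solutions are known from gauge matrices with complex or multiple poles [6,9]. Each of these works produces particular families of solutions. Here we determine how far the method reaches.

For one component this kind of question has a long history. McKean [10] proposed that closure under Darboux transformations is governed by the modulus of the reflection coefficient. Marchenko [11] described limits of multisoliton Schrödinger potentials; see also [12]. Remling and Zeng [13] parametrized reflectionless $2\times2$ Dirac operators, and Remling [14] bounded their potentials sharply. Remling [15] also proved invariance and semicontinuity of general scalar reflection coefficients. Limits of scalar dark multisolitons appear as soliton gases in [16]. We know of no published description of the closure for several components.

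We give such a description for an $n\times p$ matrix field with $n\ne p$, which includes the Manakov system. The reflection modulus is replaced by a list of angles. Every gauge transformation preserves this list. In the limit, however, one channel can pass part of its angle to another, and weak majorization is the only restriction that survives. The main work is to prove that it is sufficient. We do so by inserting many weak poles near the real axis, in the spirit of convex integration [17].

Section II sets up the transformation and proves the theorem. Section III gives applications, and Section IV states the limitations.

## II. GAUGE TRANSFORMATION APPROACH FOR AN ARBITRARY SEED

### A. Lax pair and Weyl function

Let $q(x,t)$ be an $n\times p$ matrix with $n>p\ge1$; the case $n<p$ follows by transposition. The equation
$$iq_t+q_{xx}-2qq^*q=0\tag{1}$$
is the compatibility condition of $\phi_x=U\phi$, $\phi_t=V\phi$, where
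$$U=-i\lambda J+Q,\quad V=-2\lambda U-iJ(Q_x-Q^2),\quad J=\begin{pmatrix}I_p&0\\0&-I_n\end{pmatrix},\quad Q=\begin{pmatrix}0&q^*\\q&0\end{pmatrix}.$$
For $p=1$ it is the $n$-component Manakov system.

We write $\langle u,v\rangle=u^*Jv$. For a matrix $M$, $\operatorname{Re}M=(M+M^*)/2$ and $\operatorname{Im}M=(M-M^*)/2i$. We call $M$ *accretive* if $\operatorname{Re}M\ge0$, and *strictly accretive* if $\operatorname{Re}M>0$.

A *seed* is a smooth solution $q_0$ on $\mathbb R^2$ such that $q_0$ and $\partial_xq_0$ are bounded on each strip $|t|\le T$. A *gauge matrix* $G(x,t,\lambda)$ is rational in $\lambda$, with a fixed denominator and smooth coefficients, and satisfies
$$G(\infty)=I,\qquad G(\bar\lambda)^*JG(\lambda)=J.$$
The *orbit* $\mathcal O$ consists of all smooth solutions $q$ on $\mathbb R^2$ for which some gauge matrix satisfies
$$G_x=U[q]G-GU[q_0],\qquad G_t=V[q]G-GV[q_0].$$
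The poles may have any number, order and position. In particular, the real poles that produce dark solitons [5] are allowed.

The next lemma is standard Weyl theory [18]. We include a proof because we need its estimates.

**Lemma 1.** Let $q$ be continuous on $\mathbb R$ and let $\lambda\notin\mathbb R$. The equation
$$m_x=q+2i\lambda m-mq^*m\tag{2}$$
has a unique solution on $\mathbb R$ with $\|m\|<1$. It is holomorphic in $\lambda$ and continuous under locally uniform convergence of $q$. Moreover:

1. $2y\,m(x,\pm iy)\to\pm q(x)$ as $y\to\infty$.
2. If $\|q\|\le\rho$, then $\|m\|\le\rho/|\operatorname{Im}\lambda|$.
3. A bounded $q$ is determined by $m(0,\cdot)$.

*Proof.* Equation (2) says that the graph $\{(v,mv)\}$ is carried along by $\phi_x=U\phi$. Solutions satisfy
$$\langle\phi,\phi\rangle_x=2\operatorname{Im}\lambda\,|\phi|^2.\tag{3}$$
Let $y=\operatorname{Im}\lambda>0$; for $y<0$ reverse $x$. By (3), a contraction prescribed at $x=-\ell$ evolves into a strict contraction.

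Take two such solutions $m,\tilde m$ and a unit vector $v$. The solutions through $(v,mv)$ and $(v,\tilde mv)$ at $x=0$ satisfy $2y\int_{-\ell}^0|\phi|^2\le1$. Their difference $\delta$ satisfies $|\delta(x)|^2\ge e^{-2yx}|(m-\tilde m)(0)v|^2$ for $x\le0$, again by (3). Hence
$$\|m(0)-\tilde m(0)\|\le2(e^{2y\ell}-1)^{-1/2}.\tag{4}$$
Letting $\ell\to\infty$ gives existence, uniqueness, holomorphy and continuity. Duhamel's formula for (2) gives statements 1 and 2.

For statement 3, put
$$S(\lambda)=\begin{pmatrix}0&m(\bar\lambda)^*\\m(\lambda)&0\end{pmatrix}.$$
Suppose that two potentials bounded by $\rho$ have the same $S$ at $x=0$. Their fundamental matrices, normalized at $0$, satisfy
$$\Psi_j(x)(I+S(0))=(I+S_j(x))\operatorname{diag}(e^{-i\lambda x}u_j,\,e^{i\lambda x}w_j).$$
Here $u_j^{\pm1}$ and $w_j^{\pm1}$ are bounded in $\lambda$. So $\Psi_1\Psi_2^{-1}$ is bounded for $|\operatorname{Im}\lambda|\ge2\rho$. It is bounded in the remaining strip by Gronwall's inequality, and is therefore independent of $\lambda$. Its differential equation then forces it to commute with $J$ and to be constant in $x$. Thus the potentials coincide. ∎

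Define
$$N=(I-S)(I+S)^{-1},\qquad R=JN=(I+S)J(I+S)^{-1}.$$
Then $R^2=I$, $N(\bar\lambda)=N(\lambda)^*$ and $R_x=[U,R]$. By (3), the two eigenspaces of $R$ are the solutions that are square integrable at one end of the line and at the other.

With $\alpha=m(\lambda)$ and $\beta=m(\bar\lambda)$,
$$(I+S)^*N(I+S)=\operatorname{diag}(I-\alpha^*\alpha,\ I-\beta\beta^*)-(S-S^*).\tag{5}$$
So $N$ is strictly accretive. At almost every real $s$ it has a nontangential limit $N(s)=N(s+i0)$ in the closed set
$$\mathcal A=\{N:\ \operatorname{Re}N\ge0,\ (JN)^2=I\}.$$
Every $N\in\mathcal A$ has the form above for some contractions $\alpha,\beta$, since its Cayley transform anticommutes with $J$.

### B. Reflection angles

For an invertible accretive matrix $M$, let $\iota_M(\vartheta)$ be the number of positive eigenvalues of $\operatorname{Im}(e^{-i\vartheta}M)$. This Hermitian matrix is singular for only finitely many $\vartheta\in(0,\pi/2)$. Hence
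$$\sigma_k(M)=\int_0^{\pi/2}\min\{k,\iota_M(\vartheta)\}\,d\vartheta$$
is continuous in $M$. It is also invariant under congruence.

A strictly accretive $M$ is congruent to $\operatorname{diag}(e^{i\vartheta_j})$ with $|\vartheta_j|<\pi/2$; the $\vartheta_j$ are its *phases* [19]. Then $\sigma_k(M)$ is the sum of the positive phases among the $k$ largest, and $\arg\det M:=\operatorname{Im}\operatorname{tr}\log M$ is the sum of all phases. Compression cannot increase $\iota_M$, so
$$\sigma_k(M)=\max_E\ \arg\det(E^*ME),\tag{6}$$
where $E$ has at most $k$ columns, all independent. An empty $E$ contributes $0$.

By (5), the phases of $N(\lambda)$ are $\pm\theta_1,\dots,\pm\theta_p$ and zeros, where
$$\tan\theta_j=s_j\big((I-\beta\beta^*)^{-1/2}(\alpha-\beta)(I-\alpha^*\alpha)^{-1/2}\big)\tag{7}$$
and $s_1\ge s_2\ge\cdots$ denote singular values. The boundary values $\theta_j(s)\in[0,\pi/2]$ are the *reflection angles*. Thus
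$$\sigma_k(N(s))=\theta_1(s)+\dots+\theta_k(s).$$
For $p=1$ and rapidly decaying $q$, $\sin\theta_1$ is the usual reflection modulus.

A matrix that is holomorphic near $s$ and $J$-unitary at $s$, acting on $R$ by conjugation, changes $N(s)$ by a congruence. In particular the angles do not depend on $x$.

**Lemma 2.** If $q\in\mathcal O$, then $R=GR_0G^{-1}$ and $R_t=[V,R]$. At all times, all members of $\mathcal O$ have the same angles $\theta_j^0(s)$.

*Proof.* For the seed, the time propagator and its inverse are bounded uniformly in $x$. They preserve square integrability at either end, so $\partial_tR_0=[V[q_0],R_0]$.

Now fix $t$ and put $\tilde m=(G_{21}+G_{22}m_0)(G_{11}+G_{12}m_0)^{-1}$. For any $\ell$ and all sufficiently large $y$, the function $\tilde m(x,iy)$ is a contractive solution of (2) for $q$ on $[-\ell,0]$. By (4), $\tilde m(0,iy)-m(0,iy)$ decays faster than every exponential. This difference is bounded and holomorphic in a half-plane $\operatorname{Im}\lambda>c$, so it vanishes by the Phragmén–Lindelöf theorem.

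The same argument applies in the lower half-plane. Analytic continuation and $J$-unitarity give $R=GR_0G^{-1}$. The time equation follows, at the poles of $G^{\pm1}$ by continuity. Finally, $G$ and the time propagator are $J$-unitary for real $\lambda$, so they preserve the angles. ∎

### C. Regular gauge matrices and the main theorem

The following formula is the usual binary Darboux transformation [5,6,18]. Choosing its vectors from the eigenspaces of $R$ makes it regular.

**Lemma 3.** Let $q\in\mathcal O$. Take finitely many nonreal $\lambda_j$ with $\lambda_j\ne\bar\lambda_k$. Take linearly independent solutions $\phi_j$ of the Lax pair at $\lambda_j$, each an eigenvector of $R(\lambda_j)$. Put $\Phi=(\phi_1,\phi_2,\dots)$, $\Lambda=\operatorname{diag}(\lambda_j)$ and
$$H_{jk}=\frac{i\langle\phi_j,\phi_k\rangle}{\lambda_k-\bar\lambda_j}.$$
Then $H$ is invertible on $\mathbb R^2$, and
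$$G=I-i\Phi H^{-1}(\lambda-\bar\Lambda)^{-1}\Phi^*J,\qquad\tilde q=q-2(\Phi H^{-1}\Phi^*)_{21}\tag{8}$$
define a gauge matrix and a new member of $\mathcal O$.

*Proof.* We have $H_x=\Phi^*\Phi$. Group the $\phi_j$ according to the end at which they are square integrable. The diagonal blocks of the Hermitian matrix $H$ are then the Gram matrices $\int_{-\infty}^x\phi_j^*\phi_k$ and $-\int_x^\infty\phi_j^*\phi_k$. One is positive definite and the other negative definite, so $H$ is invertible.

The identity $H\Lambda-\bar\Lambda H=i\Phi^*J\Phi$ gives $G(\lambda_j)\phi_j=0$ and
$$G^{-1}=JG(\bar\lambda)^*J=I+i\Phi(\lambda-\Lambda)^{-1}H^{-1}\Phi^*J.$$
Hence $(G_x+GU)G^{-1}$ and $(G_t+GV)G^{-1}$ have no poles at the $\lambda_j$. By symmetry they have none at the $\bar\lambda_j$.

Write $G=I+G_1/\lambda+\cdots$. Expansion at infinity shows that the first expression is $U[\tilde q]$, and that
$$2\partial_xG_1=-iJ(\tilde Q-Q)_x+iJ(\tilde Q^2-Q^2).$$
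The second expression is then $-2\lambda U[\tilde q]-iJ(Q_x-Q^2)+2\partial_xG_1=V[\tilde q]$. ∎

Let $\mathcal O_1\subset\mathcal O$ be the set obtained from $q_0$ by finitely many applications of (8).

**Theorem.** Let $q_0$ be a seed with $\int_{\mathbb R}\theta_1^0\,ds<\infty$, and fix $t_0$. For a continuous $f:\mathbb R\to\mathbb C^{n\times p}$ the following are equivalent.

(a) $f$ is a locally uniform limit of profiles $q(\cdot,t_0)$ with $q\in\mathcal O$.

(b) $f$ is such a limit with $q\in\mathcal O_1$.

(c) For almost every $s$ and all $k=1,\dots,p$,
$$\theta_1^f(s)+\dots+\theta_k^f(s)\le\theta_1^0(s)+\dots+\theta_k^0(s).$$

These profiles form a compact set.

Clearly (b) implies (a). We prove the other implications below.

### D. Necessity and compactness

The function $\arg\det(E^*N(\lambda)E)$ is bounded and harmonic. By (6), every continuous potential therefore satisfies
$$\sigma_k(N(s+iy))\le\frac1\pi\int\frac{y\,\sigma_k(N(s'))}{(s-s')^2+y^2}\,ds'.\tag{9}$$
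On $\mathcal O$ the right side is fixed. By Lemma 1 the inequality, with this right side, passes to locally uniform limits. Letting $y\downarrow0$ proves that (a) implies (c).

Since $N(iy)=I+JQ/y+o(1/y)$, letting $y\to\infty$ in (9) gives
$$\sum_{j\le k}s_j(q(x))\le\frac1\pi\int\sum_{j\le k}\theta_j(s)\,ds.\tag{10}$$
Thus $\mathcal O$ is uniformly bounded, and every $f$ satisfying (c) is bounded.

For a unit vector $v$, the harmonic function $\arg(v^*Nv)$ has boundary values of modulus at most $\theta_1^0$. Its Poisson formula gives
$$\big|y\arg(v^*N(x,iy)v)+i\,v^*JQ(x)v\big|\le\frac1\pi\int\frac{s^2\,\theta_1^0(s)}{s^2+y^2}\,ds.$$
The right side tends to $0$ as $y\to\infty$. For fixed large $y$, (2) shows that $N(x,iy)$ is Lipschitz in $x$, uniformly on $\mathcal O$. So the profiles are equicontinuous, and their closure is compact.

### E. Two matrix lemmas

Let $N$ be invertible and accretive, and let $N_*$ be strictly accretive. Then $N^{-1}N_*$ has no eigenvalue in $(-\infty,0]$. Put
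$$L=\log(N^{-1}N_*),\qquad N_\tau=Ne^{\tau L}.$$
The midpoint case of the next lemma is the geometric mean inequality of Zhao, Ringh, Qiu and Khong [20].

**Lemma 4.** For $0<\tau\le1$, $N_\tau$ is strictly accretive and
$$\sigma_k(N_\tau)\le(1-\tau)\sigma_k(N)+\tau\sigma_k(N_*).$$

*Proof.* For $0<\tau<1$, accretivity follows from
$$N_\tau=\frac{\sin\pi\tau}{\pi}\int_0^\infty\xi^{\tau-1}(N^{-1}+\xi N_*^{-1})^{-1}d\xi.$$
By continuity we may assume that $N$ is strictly accretive. We have $N_{\tau+\delta}=N_\tau N_{\tau-\delta}^{-1}N_\tau$.

Make $N_\tau$ diagonal and unitary by a congruence, and let $E$ select coordinates attaining the maximum in (6). Compressing the last identity and taking determinants gives
$$2\sigma_k(N_\tau)=\arg\det(E^*N_{\tau+\delta}E)+\arg\det\big(E^*(N_{\tau-\delta}^{-1})^*E\big).$$
The branches agree by continuity from $\delta=0$. Since $(M^{-1})^*$ is congruent to $M$, (6) yields midpoint convexity, and hence convexity. ∎

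We next describe the effect of one or two poles close to the real axis. A *cell* consists of one or two triples $(\zeta_a,\eta_a,v_a)$, where $\zeta_a\notin\mathbb R$, $\zeta_a\ne\bar\zeta_b$, $\eta_a=\pm1$ and $v_a\in\mathbb C^{n+p}$.

Given $N\in\mathcal A$, put $R=JN$ and $R^\sharp=JN^*$. Let $R_a=R$ if $\operatorname{Im}\zeta_a>0$, and $R_a=R^\sharp$ otherwise. Define
$$\phi_a=(I+\eta_aR_a)v_a,\qquad h_{ab}=\frac{i\langle\phi_a,\phi_b\rangle}{\zeta_b-\bar\zeta_a},\qquad W=\Phi h^{-1}\Phi^*.\tag{11}$$
We consider only cells for which $h$ is invertible.

**Lemma 5.** Let $N,N_*\in\mathcal A$, with $N_*$ strictly accretive and $\sigma_k(N_*)\le\sigma_k(N)$ for $k\le p$. Let $Y$ be Hermitian and put $\Gamma=-iJY$. If $\operatorname{Im}\operatorname{tr}(\Gamma L)>0$, then some cell has $\operatorname{tr}(WY)<0$.

*Proof.* Suppose that $\operatorname{tr}(WY)\ge0$ for every cell. We show that $\operatorname{Im}\operatorname{tr}(\Gamma L)\le0$. Write $A=\operatorname{Re}N$ and $B=\operatorname{Im}N$.

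*Step 1: $\Gamma$ anticommutes with $R$.* Take $\zeta_1=i$, $\zeta_2=-i+\delta$ and $\eta_1=\eta_2=\eta$. If $\langle\phi_1,\phi_2\rangle\ne0$, then
$$\operatorname{tr}(WY)=2\operatorname{Re}\frac{\delta\,\phi_1^*Y\phi_2}{i\langle\phi_1,\phi_2\rangle}+O(|\delta|^2).$$
The phase of $\delta$ is arbitrary, so $\phi_1^*Y\phi_2=0$.

Since $R^\sharp$ is the $J$-adjoint of $R$, the pairing between $\ker(R-\eta)$ and $\ker(R^\sharp-\eta)$ is nondegenerate. By density, $Y$ vanishes between these two spaces. Hence $JY$ maps $\ker(R-\eta)$ into $\ker(R+\eta)$, that is, $\Gamma R=-R\Gamma$. It follows that
$$N\Gamma=\Gamma^*N,\qquad YR=-iN\Gamma.$$
In particular, $A\Gamma$ and $B\Gamma$ are Hermitian.

*Step 2: $B\Gamma\ge0$.* A one-point cell with $\zeta=\pm i$ has $\operatorname{tr}(WY)=\pm2\phi^*Y\phi/\langle\phi,\phi\rangle$.

The space $\ker(R+I)=\{(\beta^*v,v)\}$ is $J$-nonpositive. Because $n>p$ it contains negative vectors, and these are then dense in it. Thus $Y\le0$ there. Likewise $Y\ge0$ on $\ker(R^\sharp+I)$.

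The space $\ker(R-I)$ is $J$-nonnegative. Either positive vectors are dense in it, or it is totally null and lies in its own $J$-orthogonal complement $\ker(R^\sharp+I)$. In both cases $Y\ge0$ on it. Therefore $B\Gamma=\operatorname{Re}(YR)\ge0$.

*Step 3: the spectrum of $\Gamma$.* Let $\Gamma v=\gamma v$ with $v\ne0$ and $\gamma\ne0$, and put $\nu=v^*Nv$. If $\nu=0$, the semidefiniteness of $A$ and $B\Gamma$ gives $Av=Bv=0$. This is impossible because $N$ is invertible. So $\nu\ne0$.

The relation $N\Gamma=\Gamma^*N$ now shows that $\gamma$ is real and that $v$ starts no Jordan chain. Step 2 gives $\gamma\operatorname{Im}\nu\ge0$. The generalized eigenspaces $\mathcal E_\gamma$ are mutually $N$-orthogonal, and $R\mathcal E_\gamma=\mathcal E_{-\gamma}$.

Let $\Gamma_0$ be the nilpotent part of $\Gamma$, which is supported on $\mathcal E_0$. It is symmetric for the semidefinite form $A$, so $A\Gamma_0=0$. Also $B\Gamma_0\ge0$.

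*Step 4: larger eigenvalues carry larger phases.* Let $\gamma>\max(0,\gamma')$, $0\ne v\in\mathcal E_\gamma$ and $v'\in\mathcal E_{\gamma'}$. Put $\nu=v^*Nv$ and $\nu'=v'^*Nv'$. We claim that
$$\arg\nu'\le\arg\nu\qquad\text{whenever }\nu'\ne0.\tag{12}$$
For $\gamma'<0$ this follows from Step 3.

For $\gamma'\ge0$, put $u=v+\delta v'$ with $\delta$ small and real. Use the cell with $\zeta_1=\zeta_2=i$ and $\phi_{1,2}=u\pm Ru$. Then $\operatorname{tr}(WY)=2\operatorname{tr}(\mathsf J^{-1}\mathsf Y)$, where $\mathsf J$ and $\mathsf Y$ are the matrices of the forms $J$ and $Y$ in the basis $u,Ru$.

By $N$-orthogonality, their diagonal entries are $O(\delta^2)$, while
$$\mathsf J_{12}=\nu+\delta^2\nu',\qquad\mathsf Y_{12}=-i(\gamma\nu+\delta^2\omega'),\qquad\omega'=v'^*N\Gamma v'.$$
Thus
$$\operatorname{tr}(WY)=4\delta^2\operatorname{Im}\frac{\omega'-\gamma\nu'}{\nu}+O(\delta^4),$$
and the displayed imaginary part must be nonnegative. If $\gamma'>0$ or $\Gamma_0=0$, then $\omega'=\gamma'\nu'$. So $\operatorname{Im}(\nu'/\nu)\le0$, which gives (12).

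If $\Gamma_0\ne0$, choose $v_1\in\mathcal E_0$ with $v_0=\Gamma v_1\ne0$ and $\Gamma v_0=0$. Then $c=v_1^*B\Gamma v_1>0$, since otherwise $Nv_0=0$. For $v'=v_1+\xi v_0$ with $\xi$ real,
$$\omega'=ic,\qquad\nu'=v_1^*Nv_1+2i\xi c.$$
Nonnegativity for all $\xi$ forces $\operatorname{Re}\nu=0$. Hence $\arg\nu=\pi/2$, and (12) holds again.

*Step 5: the semisimple part.* For $r>0$ let $P_r$ be the spectral projection onto $\bigoplus_{\gamma>r}\mathcal E_\gamma$. Let the $k$ columns of $E$ be a basis of its range. We have $k\le p$, because $v\mapsto v+Rv$ embeds this range in $\ker(R-I)$. Also
$$P_r=E(E^*NE)^{-1}E^*N.$$

By (12), $N$ is congruent to $N'\oplus N''$, where $N'=E^*NE$ and an angle $\vartheta_0\ge0$ separates the two numerical ranges. Thus $\iota_{N'}=k$ for $0<\vartheta<\vartheta_0$, and $\iota_{N''}=0$ for $\vartheta>\vartheta_0$. This gives $\sigma_k(N)=\arg\det N'$.

By (6), Lemma 4 and the majorization hypothesis,
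$$\arg\det(E^*N_\tau E)\le\sigma_k(N)=\arg\det(E^*NE).$$
Differentiating at $\tau=0$ gives $\operatorname{Im}\operatorname{tr}(P_rL)\le0$.

Now $\Gamma-\Gamma_0=\int_0^\infty(P_r-RP_rR)\,dr$. Since $L=\log(RR_*)$ with $R_*=JN_*$, we have $RLR=-L$. Therefore $\operatorname{Im}\operatorname{tr}((\Gamma-\Gamma_0)L)\le0$.

*Step 6: the nilpotent part.* We have $N\Gamma_0=iB\Gamma_0$ with $B\Gamma_0\ge0$. Hence
$$\Gamma_0=i\sum_jv_j(Nv_j)^*,\qquad v_j\in\operatorname{ran}\Gamma_0\subset\ker A.$$
For these vectors $(Nv_j)^*=-v_j^*N$, so
$$\operatorname{Im}\operatorname{tr}(\Gamma_0L)=-\sum_j\operatorname{Re}(v_j^*NLv_j).$$
Each $\operatorname{Re}(v_j^*N_\tau v_j)$ is nonnegative and vanishes at $\tau=0$. Its derivative there, $\operatorname{Re}(v_j^*NLv_j)$, is therefore nonnegative. This completes the proof. ∎

### F. Sufficiency

In this subsection all Weyl functions are evaluated at $(x,t)=(0,t_0)$.

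**Proposition.** Suppose that $\mathcal O_1$ is uniformly bounded. Let $m_*$ be holomorphic on $\mathbb C\setminus\mathbb R$, with $\|m_*\|<1$ and $\|m_*\|\le C/|\operatorname{Im}\lambda|$. Suppose that its angles satisfy (c). Then $m_*$ is a locally uniform limit of Weyl functions of members of $\mathcal O_1$.

*Proof.* Replace $m_*$ by $\kappa m_*$ with $\kappa<1$. By (5) and the min–max principle, this does not increase any angle. So we may assume $\|m_*\|\le\kappa<1$. Then $N_*$ is bounded and uniformly strictly accretive.

Choose $y_0$ so large that $R_*(z)$ and all $R(z)$ are close to $J$ for $\operatorname{Im}z\ge y_0$. Take finitely many of the points $z_j=i(y_0+1/j)$ and put
$$F(q)=\sum_j\|R(z_j)-R_*(z_j)\|_{\rm HS}^2.$$
By Vitali's theorem and a diagonal argument, it suffices to show that $F_0=\inf_{\mathcal O_1}F$ is zero.

Suppose $F_0>0$, and take any $q\in\mathcal O_1$. We will lower $F$ by an amount independent of $q$. All constants below are independent of $q$.

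*Step 1: a descent direction.* Conjugating $R(z_j)$ by $I+g_j$ changes $F$ by
$$\operatorname{Re}\sum_j\operatorname{tr}(D_jg_j)+O\Big(\sum_j\|g_j\|^2\Big),\qquad D_j=2\big[R,(R-R_*)^*\big](z_j).\tag{13}$$
Let $L(\lambda)=\log(N^{-1}N_*)$. It satisfies $L(\bar\lambda)=-JL(\lambda)^*J$, and
$$[-L/2,R]=RL=R_*-R+O(\|R_*-R\|^2).$$
So for $g_j=-L(z_j)/2$ the linear term in (13) is at most $-F(q)$.

We need three bounds, the last for $0<y\le1$:
$$\|L\|\le C(1+\log\|N\|),\qquad\|L(s+iy)\|\le C\log(1+1/y),\qquad\int_{-T}^T\|N(s+iy)\|^{1/2}ds\le C_T.\tag{14}$$

For the first bound, use
$$-L=\int_0^\infty\big[(1+\xi)^{-1}-(N+\xi N_*)^{-1}N_*\big]d\xi$$
and $\|N^{-1}\|=\|N\|$. The integrand is $O(\|N\|)$ for $\xi\le c/\|N\|$, is $O(1/\xi)$ up to $\xi=\|N\|$, and is $O(\|N\|/\xi^2)$ beyond.

For the second bound, Lemma 1 gives $L=O(1/y)$ for large $y$. For small $y$, Harnack's inequality for $1-\operatorname{Re}(u^*mv)$, with $u,v$ unit vectors, gives $1-\|m\|\ge cy$. Hence $\|N\|\le C/y$.

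For the third bound, note that $\operatorname{Re}(v^*Nv)^{1/2}$ is positive harmonic and at least $|v^*Nv|^{1/2}/\sqrt2$. Apply Poisson's inequality from height $y$ to height $y+y_0$, and then polarize.

By (14), $L(\cdot+iy)$ is bounded in $L^2(-T,T)$. Cauchy's formula on the two halves of the disc $|\lambda|<T$ therefore gives
$$-\tfrac12L(z_j)=\int_{-T}^T\frac{iW_*(s)J}{s-z_j}\,ds+O\Big(\frac{\log T}{T}\Big),\qquad W_*=\frac{L(s)J+JL(s)^*}{4\pi}.$$
Define the bounded Hermitian function
$$Y(s)=\operatorname{Re}\sum_j\frac{iJD_j}{s-z_j},\qquad\Gamma(s)=-iJY(s).$$
For Hermitian $W$, the choice $g_j=iWJ/(s-z_j)$ makes the linear term in (13) equal to $\operatorname{tr}(WY(s))$. Also $\operatorname{tr}(W_*Y)=-\operatorname{Im}\operatorname{tr}(\Gamma L)/2\pi$. Fixing $T$ large, we obtain
$$\int_{-T}^T\operatorname{Im}\operatorname{tr}(\Gamma L)\,ds\ge\pi F_0.$$
The $L^2$ bound, (14) and Chebyshev's inequality now give $b,c,M>0$ such that
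$$\operatorname{Im}\operatorname{tr}(\Gamma(s)L(s))\ge c,\qquad\|N(s)\|\le M\tag{15}$$
on a subset of $[-T,T]$ of measure at least $b$.

*Step 2: finitely many cells suffice.* By Lemma 2, $\sigma_k(N_*(s))\le\sigma_k(N(s))$ almost everywhere. The triples $(N,N_*,Y)$ that satisfy these inequalities, (15), and the uniform bounds on $N_*$ and $Y$ form a compact set.

Lemma 5 and continuity give a finite list of cells and a constant $c_1>0$ with the following property. For each such triple, one cell in the list satisfies
$$|\phi_a|<1/c_1,\qquad\|h^{-1}\|<1/c_1,\qquad\operatorname{tr}(WY)<-c_1.\tag{16}$$
One of these cells serves a set of $s$ of measure at least $2b_1$, where $b_1>0$ is independent of $q$. Fix that cell.

In (11), replace $R_a$ by $R(s+\varepsilon\zeta_a)$, which converges to $R_a$ almost everywhere as $\varepsilon\downarrow0$. For all small $\varepsilon$, (16) then holds on a set $\mathcal B_\varepsilon\subset[-T,T]$ of measure at least $b_1$.

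*Step 3: many cells at once.* Let $K$ be large and $\varepsilon\le1/K$. By averaging over translates, some lattice $s_l=s_0+K\varepsilon l$ has at least $b_1/(K\varepsilon)$ points in $\mathcal B_\varepsilon$. Keep only these points, and let $\mu$ be $\varepsilon$ times their number. Then
$$b_1/K\le\mu\le(2T+1)/K.$$
Apply (8) with
$$\lambda_{la}=s_l+\varepsilon\zeta_a,\qquad\phi_{la}(0,t_0)=(I+\eta_aR(\lambda_{la}))v_a.$$
Lemma 3 applies for large $K$. Different cells have different spectral parameters, none conjugate to another, and invertibility of $h$ gives independence within each cell.

At $(0,t_0)$ we have $\varepsilon H=H_0+H_1$. Here $H_0$ is block diagonal, with the matrices $h$ of the individual cells as blocks. The entries of $H_1$, for $l\ne l'$, are
$$\frac{i\langle\phi_{la},\phi_{l'b}\rangle}{K(l'-l)+\zeta_b-\bar\zeta_a}=\frac{i\langle\phi_{la},\phi_{l'b}\rangle}{K(l'-l)}+O\Big(\frac1{K^2(l'-l)^2}\Big).$$
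Hilbert's inequality says that the matrix $\big(1/(l'-l)\big)_{l\ne l'}$ has norm at most $\pi$ on $\ell^2(\mathbb Z)$. Each numerator is a sum of $n+p$ products of bounded factors, one depending on $(l,a)$ and one on $(l',b)$. Hence $\|H_1\|\le C/K$, and
$$H^{-1}=\varepsilon H_0^{-1}+O(\varepsilon/K).$$
Since $\|\Phi\|^2\le C\mu/\varepsilon$, formula (8) gives
$$G(z_j)-I=\varepsilon\sum_l\frac{iW_lJ}{s_l-z_j}+O(\mu/K)=O(\mu).$$
Lemma 2, (13) and (16) now yield
$$F(\tilde q)\le F(q)-c_1\mu+C\mu/K.$$
Fix $K$ large, independently of $q$. Then $F(\tilde q)\le F(q)-c_1b_1/(2K)$. This contradicts the definition of $F_0$. ∎

*End of the proof of the Theorem.* Let $f$ satisfy (c). By (10) and Lemma 1, the Proposition applies to its Weyl function. By Section II D, a subsequence of the resulting profiles converges locally uniformly. The limit is bounded and has the same Weyl function as $f$, so it equals $f$ by Lemma 1. Thus (c) implies (b). ∎

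The same argument shows that, when $\theta_1^0$ is integrable, every $m_*$ in the Proposition is the Weyl function of exactly one limit profile.

## III. APPLICATIONS

**(i) Coupled NLS equations.** Let $p=1$, and take the plane wave seed
$$q_{0,j}=c_je^{i(k_jx-\omega_jt)},\qquad c_j\ge0,\qquad\omega_j=k_j^2+2\sum_lc_l^2.$$
By uniqueness, the Weyl function has the same dependence on $x$. Equation (2) then gives
$$m_j=\frac{iq_{0,j}}{\chi-k_j},\qquad2\lambda=\chi+\sum_j\frac{c_j^2}{\chi-k_j}.\tag{17}$$
Since $2\operatorname{Im}\lambda=(1-|m|^2)\operatorname{Im}\chi$, the relevant root $\chi$ is the unique one in the same half-plane as $\lambda$.

Let $\Sigma$ be the closure of the set of real $\lambda$ for which (17) has a nonreal root. It is a finite union of compact intervals.

Off $\Sigma$ the boundary root is real, so $\alpha=\beta$ and $\theta_1^0=0$. Almost everywhere on $\Sigma$ we have $|\alpha|=1$. The first basis vector is then isotropic for the matrix (5), which forces $\theta_1^0=\pi/2$.

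Condition (c) therefore says only that $m(s+i0)=m(s-i0)$ almost everywhere off $\Sigma$. Bounded holomorphic functions with matching boundary values continue each other, so we obtain the following.

**Corollary 1.** The map $f\mapsto m_f(0,\cdot)$ is a bijection from the limit profiles of this seed onto the holomorphic maps
$$m:(\mathbb C\cup\{\infty\})\setminus\Sigma\longrightarrow\{v\in\mathbb C^n:|v|<1\},\qquad m(\infty)=0.$$

Thus the dark solitons sought in [8], together with all breathers and rogue waves obtained from the same seed, lie in one compact family that depends only on $\Sigma$. The regular solutions (8) are dense in it. The family also contains every plane wave whose own set $\Sigma$ lies inside that of the seed.

For these seeds the approximation extends in time. The Laurent coefficients of $m$ at infinity are bounded uniformly on $\mathcal O$. By (2) and (1), every derivative of $q$ is a polynomial in these coefficients and their conjugates. So a subsequence converges with all derivatives, locally uniformly on $\mathbb R^2$, to a global solution with profile $f$ at time $t_0$.

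**(ii) Coupled GP equations.** For a smooth function $\ell(t)>0$, the standard lens transformation
$$\psi(x,t)=\ell^{-1/2}e^{i\dot\ell x^2/4\ell}\,q\Big(\frac x\ell,\int_0^t\ell^{-2}dt'\Big)$$
turns (1), with $p=1$, into
$$i\psi_t+\psi_{xx}-\frac2\ell|\psi|^2\psi+\frac{\ddot\ell}{4\ell}x^2\psi=0.$$
This is an integrable condensate model of the type treated in [8], with a time-dependent trap and scattering length. A profile $g$ at time $t$ is a limit of gauge-generated solutions exactly when
$$f(X)=\ell^{1/2}e^{-i\ell\dot\ell X^2/4}g(\ell X)$$
satisfies (c).

**(iii) Matrix NLS equations.** The theorem also determines which field values can be approached.

**Corollary 2.** The orbit is uniformly bounded if and only if $\theta_1^0$ is integrable. In that case, at any fixed $(x_0,t_0)$, the closure of $\{q(x_0,t_0):q\in\mathcal O\}$ is
$$\Big\{M:\ \sum_{j\le k}s_j(M)\le\frac1\pi\int\sum_{j\le k}\theta_j^0\,ds,\quad k=1,\dots,p\Big\}.$$

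*Proof.* Take $x_0=0$. If $\theta_1^0$ is integrable, (10) gives boundedness and one inclusion.

For the other inclusion, write $M=U_1\operatorname{diag}(s_j(M))U_2$, with $U_1$ an isometry and $U_2$ unitary. A nonnegative vector is weakly majorized by another exactly when it is its image under a doubly substochastic matrix [21]. So $s(M)=\pi^{-1}\int\mathsf D\theta^0\,ds$ for such a matrix $\mathsf D$, and $\mathsf D\theta^0(s)$ is weakly majorized by $\theta^0(s)$. Put
$$m_*=U_1\operatorname{diag}(\tan w_j)U_2,\qquad w_j(\lambda)=\frac1{2\pi i}\int\frac{(\mathsf D\theta^0)_j(s)}{s-\lambda}\,ds.$$
Then $|\operatorname{Re}w_j|<\pi/4$ and $w_j(\bar\lambda)=-\overline{w_j(\lambda)}$. By (7), the angles of $m_*$ in the upper half-plane are the numbers $2\operatorname{Re}w_j$, with boundary values $(\mathsf D\theta^0)_j$. The Proposition gives a limit profile $f$ with
$$f(0)=\lim_{y\to\infty}2y\,m_*(iy)=M.$$

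Finally, suppose that the orbit is bounded by $\rho$. Use the same construction with a single angle, equal to $\theta_1^0$ on $[-T,T]$ and zero elsewhere. The Proposition and Lemma 1 give $\|m_*(iy)\|\le\rho/y$. Hence $\int_{-T}^T\theta_1^0\,ds\le2\pi\rho$ for every $T$. ∎

As an example, take $n=3$, $p=2$ and a seed whose only nonzero entry is $q_{11}=ce^{-2ic^2t}$, with $c>0$. Its angles are $(\pi/2,0)$ on $[-c,c]$ and zero elsewhere. Every gauge transform therefore has $\theta_2\equiv0$.

Nevertheless, there is a limit profile with angles $(\pi/4,\pi/4)$ on $[-c,c]$, whose value at the origin has singular values $(c/2,c/2)$. So the closure cannot be described channel by channel. On the other hand, no constant profile of rank two is a limit, however small it is, because it has $\theta_1+\theta_2=\pi$ near $s=0$.

## IV. CONCLUSION

For the defocusing coupled and rectangular matrix NLS equations, we have characterized the closure of everything the gauge transformation approach produces from a seed with integrable reflection angles. Weak majorization of these angles is necessary and sufficient, and the regular formula (8) already reaches the whole closure.

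The approximation is locally uniform, and the proof gives no rate in terms of the number of poles. Square matrices, including the scalar equation, are not covered, because Step 2 of Lemma 5 uses $n>p$. For seeds with nonintegrable angles we have shown that the orbit is unbounded, but we have not described its closure.
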